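# The Calabi complex and constructible Killing sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a manifold of constant curvature, the Calabi complex is a fine resolution of the sheaf of Killing vectors. Its known generalizations require the prolonged Killing equation to have constant rank. We remove this requirement. To every smooth pseudo-Riemannian metric we attach a natural finite complex that starts with the Killing operator and whose differential orders are bounded in terms of the dimension. Its terms are cokernels of vector bundle maps. We prove that it resolves the Killing sheaf whenever the number of local Killing vectors jumps only along a nowhere dense set locally definable in an o-minimal structure. This includes all metrics with $\mathbb R$-constructible Killing sheaf and all smooth metrics definable in $\mathbb R_{\mathrm{an},\exp}$. We deduce a curvature criterion for a metric perturbation to be locally pure gauge. Vacuum plane waves show that the cokernels cannot be replaced by vector bundles and that the hypothesis on the jumps cannot be omitted.

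## 1 Introduction

The Killing operator $K[w]=\mathcal L_wg$ sends a vector field to the infinitesimal change that it induces in a metric $g$. Its kernel is the sheaf $\mathcal K$ of Killing vectors. Its image consists of the pure gauge perturbations of linearized gravity. For metrics of constant curvature, Calabi [Ca] extended $K$ to a locally exact complex of differential operators, whose cohomology is therefore that of $\mathcal K$. Khavkine [Kh17] gave this complex an explicit tensor form in every signature, established its duality properties and applied it to linearized gravity. He asked what replaces it on other backgrounds. He also pointed out that many of his methods stop applying when $\mathcal K$ is not locally constant, and suggested that constructible sheaves might help.

Much is now known about the first question. Locally symmetric spaces were treated by Gasqui and Goldschmidt [GG] and, with lower order operators, by Costanza, Eastwood, Leistner and McMillan [CELM]. The most general result that we know is that of [Kh19], which constructs a locally exact compatibility complex for every equation of regular finite type. That method has been applied to the Kerr spacetime [AABKW] and to other overdetermined operators [KŠ].

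All of these works assume, or deal with cases where, the problem reduces to a flat connection on a vector bundle. For a general smooth metric this reduction is available only on a dense open set. It already fails for a gravitational wave entering a flat region, where the number of local Killing vectors changes at the wave front.

Our goal is a resolution that is valid across such singular sets. Let $n=\dim M$ and $k=\frac12n(n+1)+2$. For every smooth metric we construct a natural complex

$$0\to C_0=TM\xrightarrow{B_1=K}C_1=S^2T^*M\xrightarrow{B_2}C_2\xrightarrow{B_3}\cdots\xrightarrow{B_{n+2}}C_{n+2}\to0 ,\tag{1}$$

where $B_2$ has order at most $k$ and the other operators have order at most one. Call $g$ *tame* if, in suitable local charts, $\dim\mathcal K_x$ is locally constant outside a closed nowhere dense set definable in an o-minimal structure. Our main result, Theorem 8, says that **for every tame metric, (1) is a fine resolution of $\mathcal K$**. The metric need only be smooth, and $\mathcal K$ need not be locally constant.

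The construction of (1) follows the classical Spencer and Janet sequences [Sp, Po], with cokernels taken in sheaves of $C^\infty$-modules. The generic stabilization of the Killing equation goes back to Singer and Nomizu [No]. The main work lies in proving exactness at the singular points, which we reduce to a Poincaré lemma for a connection that is not flat. The closest precedents for that lemma are subanalytic: the Whitney functor of Kashiwara and Schapira [KS96], and the Poincaré lemma for Whitney functions of Brasselet and Pflaum [BP]. We do not use them, since the Łojasiewicz inequalities behind them fail in structures that contain the exponential function. We use instead uniform volume bounds, Weil's Čech–de Rham construction [BT, §9] and smoothing.

In Section 2 we construct (1) and compare it with a twisted de Rham complex. Section 3 proves the Poincaré lemma. Section 4 gives the main theorem and its consequences for cohomology and duality. Section 5 contains the application to linearized gravity and the counterexamples, and Section 6 discusses the scope of the results. The background from o-minimal geometry is stated in Appendix A.

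## 2 The Calabi complex of a smooth metric

Throughout, $(M,g)$ is a smooth pseudo-Riemannian manifold of dimension $n\ge2$, and $m=\frac12n(n+1)$. A vector bundle and its sheaf of smooth sections are denoted by the same symbol. This section makes no assumption on $g$.

### 2.1 Spencer sequences

For a vector bundle $F$, the Spencer operator $\mathbf D\colon\Omega^l\otimes J^{q+1}F\to\Omega^{l+1}\otimes J^qF$ is defined by $\mathbf D(\omega\otimes j^{q+1}f)=d\omega\otimes j^qf$. We use the following standard facts [Sp, Po].

- The operator $\mathbf D$ commutes with truncation of jets and with the prolongations $p^q$ of differential operators.
- The sheaf sequences $0\to F\to J^qF\to\Omega^1\otimes J^{q-1}F\to\cdots$ are exact.
- On $\Omega^l\otimes S^qT^*\otimes F$, the operator $\mathbf D$ equals $-\delta$, where $\delta$ is the algebraic Koszul differential. The $\delta$-sequences are exact in positive total degree.

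Define vector bundles

$$\mathcal S_q^l(F)=(\Omega^l\otimes J^qF)\big/\delta(\Omega^{l-1}\otimes S^{q+1}T^*\otimes F).$$

Lifting a representative to a $(q+1)$-jet and applying $\mathbf D$ gives well defined first order operators, and an exact sequence of sheaves

$$0\to F\xrightarrow{j^q}\mathcal S_q^0(F)\to\mathcal S_q^1(F)\to\cdots\to\mathcal S_q^n(F)\to0 .\tag{2}$$

Indeed, a cocycle has a lift annihilated by $\mathbf D$, and the second fact above applies to that lift.

### 2.2 The Killing connection

First let $D$ be any connection on a vector bundle $E$, and let $\mathcal K$ be its sheaf of parallel sections. Evaluation identifies the stalk $\mathcal K_x$ with a subspace of $E_x$. The function $\dim\mathcal K_x$ is bounded and lower semicontinuous, so it is locally constant on a dense open set $U$. Over $U$ the spaces $\mathcal K_x$ form a flat subbundle. Define

$$\mathcal A=\{\text{smooth local sections } s \text{ of } E:\ s(x)\in\mathcal K_x\text{ for all }x\in U\}.$$

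This is a sheaf of $C^\infty$-modules, closed under $C^\infty$ limits. It is unchanged if $U$ is replaced by a dense open subset. It is preserved by covariant derivatives, and the curvature vanishes on it by continuity. So $(\Omega^\bullet\otimes\mathcal A,D)$ is a complex, and its degree zero cohomology sheaf is $\mathcal K$.

We now specialize to the Killing operator. Its prolonged symbol $\sigma K\colon S^{q+1}T^*\otimes C_0\to S^qT^*\otimes C_1$ is surjective for $q\le1$ and injective for $q\ge1$. Let $R_q(x)$ be the kernel of $p^{q-1}K\colon J^q_xC_0\to J_x^{q-1}C_1$. Let $\mathcal R_q$ be the sheaf of smooth sections of $J^qC_0$ with values in these kernels.

The bundle $E=R_1$ has rank $m$, and the truncation $\pi_1\colon R_2\to E$ is an isomorphism. So $\mathbf D\colon\mathcal R_2\to\Omega^1\otimes\mathcal R_1$ defines a connection $D$ on $E$, Kostant's Killing connection. Its parallel sections are the $1$-jets of Killing vectors, so the two meanings of $\mathcal K$ agree. On $\Omega^l\otimes\mathcal R_q$ with $q\ge2$ we have $\pi_1\mathbf D=D\pi_1$.

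**Lemma 1.** *For every $q\ge m+2$, the map $\pi_1\colon\mathcal R_q\to\mathcal A$ is an isomorphism. If $g$ is definable in a chart, then $U$ contains a dense open definable subset of that chart.*

*Proof.* Put $A_q(x)=\pi_1R_q(x)$. The bundle map

$$(\pi_1,p^{q-1}K)\colon J^qC_0\to J^1C_0\oplus J^{q-1}C_1$$

is injective, because the symbols are. It therefore has a smooth left inverse $\Lambda_q$. Thus $R_q(x)\cong A_q(x)$. If a smooth section $s$ of $E$ takes values in $A_q(x)$ on a dense set, then by continuity $\Lambda_q(s,0)$ is a section of $\mathcal R_q$ lifting $s$.

We have $E_x=A_2(x)\supseteq A_3(x)\supseteq\cdots\supseteq\mathcal K_x$. The dimensions of these $A_q(x)$ are upper semicontinuous. Hence those with $q\le m+3$ are locally constant on a dense open set $U_0$, which is definable when $g$ is.

Near any point of $U_0$ we have $A_q=A_{q+1}$ for some $2\le q\le m+2$. A section $s$ of this bundle lifts to $\xi\in\mathcal R_{q+1}$. Then $Ds=\pi_1\mathbf D\xi\in\Omega^1\otimes A_q$ and $D^2s=\pi_1\mathbf D^2\xi=0$. So $A_q$ is a flat subbundle, and $A_q(x)=\mathcal K_x$.

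It follows that $U_0\subseteq U$, and that $A_q(x)=\mathcal K_x$ on $U_0$ for all $q\ge m+2$. The first paragraph now gives $\mathcal R_q\cong\mathcal A$. ∎

The sheaves $\mathcal R_q$ thus stabilize at an order depending only on $n$, even though the spaces $R_q(x)$ at singular points need not.

### 2.3 Differential operators

Set $k=m+2$. The prolongation $p^kK$ induces vector bundle maps

$$P_l\colon\mathcal S^l_{k+1}(C_0)\to\mathcal S^l_k(C_1),\qquad0\le l\le n,$$

which commute with the differentials of (2). Define sheaves of $C^\infty$-modules

$$C_{l+2}=\operatorname{coker}P_l .$$

Let $B_2$ be $j^k$ followed by the quotient map. Let $B_3,\dots,B_{n+2}$ be induced by the differentials of $\mathcal S^\bullet_k(C_1)$. Since $j^kK=P_0\,j^{k+1}$, we obtain the complex (1). It involves no choices.

A *differential operator* from $C_1$ to a sheaf of $C^\infty$-modules will mean the composite of some $j^q$ with a $C^\infty$-linear map.

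**Proposition 2.** *Let $g$ be any smooth metric.*

*(i) The cohomology sheaves of $(C_\bullet,B_\bullet)$ are isomorphic to those of $(\Omega^\bullet\otimes\mathcal A,D)$.*

*(ii) Every differential operator $Z$ from $C_1$ to a sheaf of $C^\infty$-modules with $ZK=0$ vanishes on $\ker B_2$.*

*Proof.* (i) We first show that $\ker P_l\cong\Omega^l\otimes\mathcal A$. The map $\Omega^l\otimes\mathcal R_{k+1}\to\ker P_l$ is injective, because $\pi_1$ factors through it and is injective on $\mathcal R_{k+1}$.

Conversely, let $\xi\in\Omega^l\otimes J^{k+1}C_0$ satisfy $p^kK\xi=\delta\eta$, with $\eta\in\Omega^{l-1}\otimes S^{k+1}T^*\otimes C_1$. The $k$-jet truncation of $\xi$ lies in $\Omega^l\otimes\mathcal R_k$. By Lemma 1 it lifts to $\Omega^l\otimes\mathcal R_{k+1}$. After subtracting this lift, we may assume that $\xi\in\Omega^l\otimes S^{k+1}T^*\otimes C_0$. Then

$$\sigma K(\delta\xi)=\delta(\sigma K\xi)=\delta^2\eta=0.$$

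The symbol is injective, so $\delta\xi=0$. Hence $\xi$ lies in the image of $\delta$ and represents zero in $\mathcal S^l_{k+1}(C_0)$. This proves the claim, and the differential induced on the kernels is $D$.

Now regard $K$ and the $P_l$ as a map between two exact complexes (2), with $K$ in degree $-1$. Its kernel and cokernel complexes are

$$\mathcal K\to\mathcal A\to\Omega^1\otimes\mathcal A\to\cdots,\qquad C_1/KC_0\to C_2\to C_3\to\cdots .$$

Two connecting homomorphisms identify the degree $i$ cohomology of the cokernel with the degree $i+2$ cohomology of the kernel. Taking $i\ge-1$ proves (i) in positive degrees. In degree zero both sides are $\mathcal K$.

(ii) Write $Z=\tilde Zj^q$ with $q\ge k$, and let $B_2^{(q)}$ be constructed with $q$ in place of $k$. The sections $j^qK[w]$ generate the image of $p^qK$ as a $C^\infty$-module. So $\tilde Z$ vanishes on that image, and $Z$ vanishes on $\ker B_2^{(q)}$.

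Truncation maps the diagram used in (i) for $q$ to the one for $k$, and is the identity on $\Omega^\bullet\otimes\mathcal A$. By naturality, the inclusion $\ker B_2^{(q)}/KC_0\to\ker B_2/KC_0$ is an isomorphism. So the two kernels coincide. ∎

*Remark 1.* The proof works for any $k\ge2$ such that $A_k(x)=\mathcal K_x$ on a dense open set. If that equality holds everywhere, the $C_l$ are vector bundles. In constant curvature one can take $k=2$, which is the construction of Calabi's complex in the formal theory of PDEs [GG, Po].

## 3 Cohomology of constructible sheaves of parallel sections

In this section $D$ is any connection on a vector bundle $E$. We call $D$ *tame* if every point has a smooth chart in which $\dim\mathcal K_x$ is locally constant outside a closed nowhere dense set $\Sigma$, definable in some o-minimal structure on the real field. The connection coefficients need not be definable. A metric is tame if its Killing connection is.

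We will show that $\Omega^\bullet\otimes\mathcal A$ resolves $\mathcal K$ when $D$ is tame. The idea is to approximate forms, with error $O(r^\infty)$, by forms whose coefficients are parallel sections defined on balls of radius $r$. For such forms we find primitives at a cost polynomial in $1/r$. Here $O(r^\infty)$ means $O(r^j)$ for every $j$. The labels (O1)–(O3) and (T) refer to Appendix A.

### 3.1 Constructibility

Fix a point $p$, a chart as above, a closed cube $Q$ centred at $p$ and a trivialization of $E$ near $Q$. Choose a definable triangulation $\Psi\colon|X_0|\to Q$ compatible with $\Sigma$, $\partial Q$ and $\{p\}$.

The images of open simplices are called *strata*. We write $\sigma\le\tau$ if $\sigma\subseteq\bar\tau$, and $\operatorname{st}\sigma=\bigcup_{\tau\ge\sigma}\tau$. We work in the open set $O=\operatorname{st}\{p\}$. A *$\Psi$-segment* is the image of a straight segment in a closed simplex. By (O2), these have uniformly bounded length.

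**Lemma 3.** *Let $\sigma\subseteq O$ be a stratum, let $x\in\sigma$, and put $V_\sigma=\mathcal K(\operatorname{st}\sigma)$ with any fixed norm.*

*(i) Restriction $V_\sigma\to\mathcal K_x$ is bijective.*

*(ii) Every $s\in\mathcal A_x$ satisfies $s(x)\in\mathcal K_x$.*

*(iii) We have $C^{-1}\|\kappa\|\le|\kappa(y)|\le C\|\kappa\|$ for all $\kappa\in V_\sigma$ and $y\in\operatorname{st}\sigma$.*

*Proof.* Every $y\in\operatorname{st}\sigma$ is joined to $x$ by a $\Psi$-segment $c_y(t)$, $0\le t\le1$, with $c_y(0)=x$. For $t>0$ it lies in the stratum of $y$. Gronwall's inequality gives (iii).

A stratum $\tau$ of dimension $n$ is disjoint from $\Sigma$ and simply connected. So $\mathcal K$ is constant on it, and (i) and (ii) hold there.

For general $\sigma$, take $s\in\mathcal A_x$ and let $\kappa(y)$ be the parallel transport of $s(x)$ along $c_y$. By (T), $\kappa$ is continuous on $\operatorname{st}\sigma$.

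Let $y\in\tau\ge\sigma$ with $\dim\tau=n$. For small $t>0$, let $\kappa_{y,t}\in V_\tau$ be the section that agrees with $s$ at $c_y(t)$. As $t\to0$, its value at $y$ tends to $\kappa(y)$. So $\kappa_{y,t}$ converges to some $\kappa_y\in V_\tau$ with $\kappa_y(y)=\kappa(y)$.

For another point $y'\in\tau$, the $\Psi$-segments from $c_y(t)$ to $c_{y'}(t)$ lie in $\tau$ and shrink to $x$. By (T), transport along them tends to the identity. So $\kappa_{y,t}-\kappa_{y',t}$, evaluated at $c_{y'}(t)$, tends to zero, and (iii) gives $\kappa_y=\kappa_{y'}$. Thus $\kappa$ is parallel on $\tau$.

Almost every line parallel to a given coordinate axis meets the lower dimensional strata in finitely many points. Along these lines the continuous section $\kappa$ solves the transport equation. By continuity it does so along all lines parallel to the axes. Hence $\kappa$ is $C^1$ and parallel, so $\kappa\in V_\sigma$. Since $\kappa(x)=s(x)$, this proves (ii). Applying it to a parallel germ $s$ gives surjectivity in (i). Injectivity holds because $\operatorname{st}\sigma$ is connected. ∎

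Thus $\mathcal K$ is constant on each stratum. It is described on $O$ by the spaces $V_\sigma$ and the injective restriction maps $V_\sigma\to V_\tau$ for $\sigma\le\tau$, which we treat as inclusions.

### 3.2 Parallel sections on balls

For a closed ball $\bar B(x,r)\subset O$, let $L(x,r)$ be the space of germs of parallel sections along that ball. For fixed $r$, the subspaces $L(x,r)\subseteq\mathcal K_x$ are the stalks of a subsheaf $\mathcal K^r\subseteq\mathcal K$. These subsheaves increase to $\mathcal K$ as $r\to0$.

We write $\Omega^l\otimes_{\mathbb R}\mathcal K^r$ for the sheaf of forms that are locally finite sums $\sum\omega_i\kappa_i$ with $\kappa_i\in\mathcal K^r$. It is contained in $\Omega^l\otimes\mathcal A$, and $D$ acts on it as the ordinary exterior derivative.

**Lemma 4.** *(i) For $x$ in a stratum $\sigma$, the subspace $L(x,r)\subseteq V_\sigma$ takes only finitely many values, each on a definable set of pairs $(x,r)$.*

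*(ii) For a section $s$ of $\mathcal A$ near $B=\bar B(x,r)$, let $e(s)$ be the maximum over $y\in B$ of the distance from $s(y)$ to $\{\kappa(y):\kappa\in L(x,r)\}$. Then*

$$e(s)\le C_j\,r^j\|s\|_{C^j(B)}$$

*for every $j$, with $C_j$ independent of $x$, $r$ and $s$.*

*Proof.* Apply (O1) to the family of balls $B$, with the subsets $B\cap\sigma$ and $\{x\}$. It suffices to work over one of the finitely many resulting parameter sets. There we have triangulations $\Phi\colon|X|\to B$, and each open simplex $\rho$ of $X$ maps into a fixed stratum $\sigma(\rho)$. The space $L=L(x,r)$ is the kernel of the linear map

$$\bigoplus_\rho V_{\sigma(\rho)}\to\bigoplus_{\rho<\rho'}V_{\sigma(\rho')},\qquad(\kappa_\rho)\mapsto(\kappa_{\rho'}-\kappa_\rho).\tag{3}$$

This map does not depend on $(x,r)$, which proves (i).

For (ii), replace each $V_{\sigma(\rho)}$ in (3) by $V_{\sigma(\rho)}/L$. The kernel of the new map is $\Gamma(B,\mathcal K/L)$. This vanishes, since $\Gamma(B,\mathcal K)=L$ and the constant sheaf $L$ has no first cohomology on $B$. So the new map has a left inverse, independent of $(x,r)$.

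By Lemma 3(ii), $s$ restricted to $\Phi(\rho)$ is a function $s_\rho$ with values in $V_{\sigma(\rho)}$. By Lemma 3(iii), $s_{\rho'}$ extends continuously to the faces $\rho<\rho'$, where it agrees with $s_\rho$. Along a path $c$ in $\Phi(\rho)$, the derivative of $s_\rho$ is $\sum_a\dot c^a(D_as)_\rho$. By (O2), images of segments under $\Phi$ have length at most $Cr$.

Therefore, modulo $L$, the oscillation of each $s_\rho$ on the closed simplex is at most $Cr\max_ae(D_as)$. The same bound holds for the image under (3), modulo $L$, of the values of the $s_\rho$ at the barycentres. Applying the left inverse gives

$$e(s)\le Cr\max_ae(D_as).$$

The sections $D_as$ again belong to $\mathcal A$. Iterating $j$ times proves (ii). ∎

**Lemma 5.** *Let $\alpha$ be a section of $\Omega^l\otimes\mathcal A$ near a compact set $N\subset O$. For small $r$ there are sections $\alpha_r$ of $\Omega^l\otimes_{\mathbb R}\mathcal K^r$ near $N$ such that $\|\alpha-\alpha_r\|_{C^q(N)}=O(r^\infty)$ for every $q$.*

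*Proof.* It suffices to treat each component $s$ of $\alpha$. On a ball $\bar B(x,2r)$, take a basis $\kappa_i$ of $L(x,2r)$ that is orthonormal at $x$. Complete it to a frame by constant vectors $e_j$ that form an orthonormal basis of the orthogonal complement at $x$. For small $r$, this frame and its inverse have derivatives bounded independently of $x$ and $r$.

Write $s=\sum f_i\kappa_i+\sum g_je_j$. Modulo the $\kappa_i$ we have

$$D_as=\sum_j\big((\partial_ag_j)e_j+g_jD_ae_j\big).$$

Apply Lemma 4(ii) to $s$ and its iterated covariant derivatives. By induction on the order, all derivatives of the $g_j$ are $O(r^\infty)$, uniformly in $x$ near $N$.

Now patch the local approximations $\sum f_i\kappa_i$. Use a partition of unity subordinate to balls $B(x,r)$, with bounded overlap and with derivatives of order $q$ of size $O(r^{-q})$. The result has coefficients in $\mathcal K^r$, since $L(x,2r)\subseteq L(y,r)$ for $y\in\bar B(x,r)$. ∎

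### 3.3 Primitives with polynomial bounds

For $0<\theta<1$, let $N_\theta\subset O$ be the image under $\Psi$ of the closed star of $p$, shrunk towards $p$ by the factor $\theta$.

**Lemma 6.** *Let $N=N_\theta$, let $N'\subset\operatorname{int}N$ be compact, and let $l\ge1$. For all sufficiently small $r$, every closed section $\beta$ of $\Omega^l\otimes_{\mathbb R}\mathcal K^r$ near $N$ has a primitive $\gamma\in\Omega^{l-1}\otimes_{\mathbb R}\mathcal K^{r/2}$ near $N'$ with*

$$\|\gamma\|_{C^q(N')}\le C_q\,r^{-n-q}\|\beta\|_{C^q(N)}$$

*for every $q$. The constants are independent of $r$ and $\beta$.*

*Proof.* **Step 1: a fixed acyclic model.** By Lemma 4(i) and (O1), there are $r_0>0$, a finite complex $X$ and a continuous definable family of triangulations $\Phi=\Phi_r\colon|X|\to N$, $0<r<r_0$, with the following property. Each open simplex $\rho$ maps into a fixed stratum $\sigma(\rho)$, and on its image $\mathcal K^r$ has a fixed stalk $F_\rho\subseteq V_{\sigma(\rho)}$. So $\Phi_r^*\mathcal K^r$ is independent of $r$.

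For $r'<r<r_0$, let $\mathcal G$ be the subsheaf of $\mathrm{pr}^*\mathcal K$ on $N\times[r',r]$ with stalks $L(x,t)$. The family $\Phi_t$ identifies it with a pullback from $|X|$. So restriction to any slice $N\times\{t\}$ is an isomorphism in cohomology.

Now $\mathrm{pr}^*\mathcal K^r\subseteq\mathcal G$, with equality on the slice $t=r$. So this inclusion is an isomorphism in cohomology. Restricting to $t=r'$ shows that $H^l(N,\mathcal K^r)\to H^l(N,\mathcal K^{r'})$ is an isomorphism. Cohomology on a compact space commutes with direct limits, so

$$H^l(N,\mathcal K^r)\cong H^l(N,\mathcal K)=0 .$$

The last equality holds because $N$ is a cone with vertex $p$, and on $N\setminus\{p\}$ the sheaf $\mathcal K$ is pulled back from the base of the cone.

These groups are computed by the Čech complex of the cover by open vertex stars [KS90, §8.1]. Its cochains assign an element of $F_\rho$ to each ordered tuple $\mathbf v=(v_0,\dots,v_j)$ of vertices spanning a simplex $\rho$. This finite dimensional complex does not depend on $r$. In the rest of the proof, $\delta$ denotes its differential.

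**Step 2: an integrable primitive.** Each element of $F_\rho$ extends to a parallel section near the compact set $\Phi(\bar\rho)$. Indeed, it extends to the ball of radius $r$ about each point of $\Phi(\rho)$. These extensions agree near any point of the closure, because that point has arbitrarily small neighbourhoods meeting $\Phi(\rho)$ in a connected set. Since $F_{\rho'}\subseteq F_\rho$ for $\rho'\le\rho$, near $\Phi(\bar\rho)$ we may regard $\beta$ as an ordinary closed form with values in the vector space $F_\rho$.

For $x$ in the open star of $\mathbf v=(v_0,\dots,v_j)$ and $t\in\Delta^{j+1}$, put

$$f_{\mathbf v}(t,x)=\Phi\big(t_0v_0+\dots+t_jv_j+t_{j+1}\Phi^{-1}(x)\big).$$

Define

$$b^j_{\mathbf v}=\int_{\Delta^{j+1}}f_{\mathbf v}^*\beta\quad(0\le j<l),\qquad c_{v_0\dots v_l}=\int_{\Phi[v_0,\dots,v_l]}\beta .$$

In the fibre integrals, the simplex directions are placed first.

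Choose smooth functions $\hat\mu_v$ on the ambient space of $|X|$ that restrict to a partition of unity subordinate to the open stars. Put $\mu_v=\hat\mu_v\circ\Phi^{-1}$. For a Čech $j$-cochain $a$ with values in forms, set

$$W(a)=\sum_{\mathbf v}\mu_{v_0}\,d\mu_{v_1}\wedge\dots\wedge d\mu_{v_j}\wedge a_{\mathbf v}.$$

Near a point of $\Phi(\rho)\cap\operatorname{int}N$, only vertices of $\rho$ contribute to this sum, and the relevant maps $f_{\mathbf v}$ take values near $\Phi(\bar\rho)$. So there, all of these expressions are ordinary $F_\rho$-valued forms. The local descriptions agree under the inclusions $F_\rho\subseteq F_{\rho'}$.

Each summand of $W(b^j)$ is, up to sign, the fibre integral of the pullback of a smooth form by the continuous definable map

$$G(t,x)=(\Phi^{-1}(x),f_{\mathbf v}(t,x)).$$

By (O3), such forms are locally integrable and Stokes' formula applies to them in the sense of distributions. It gives $\delta c=0$ and

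$$(-1)^jdb^j=\delta b^{j-1}\quad(0\le j<l),\qquad\delta b^{l-1}=(-1)^lc,$$

where $(\delta b^{-1})_v$ means $\beta$. Since $\sum\mu_v=1$, it also gives

$$dW(b^j)=W(\delta b^j)+(-1)^jW(db^j)=W(\delta b^j)+W(\delta b^{j-1}).$$

By Step 1, we can write $c=\delta c'$ with $\|c'\|\le C\|c\|$ and $C$ independent of $r$. The cochain $c'$ has constant values, so $dW(c')=W(c)$. Hence

$$\gamma_0=W(c')+\sum_{j=0}^{l-1}(-1)^jW(b^j)$$

satisfies $D\gamma_0=\beta$ in distributions on $\operatorname{int}N$. Near each point $y$, it is an integrable form with values in $L(y,r)$.

We estimate $\gamma_0$ on each open $n$-simplex $\Phi(\tau)$. By Lemma 3(iii), the $F_\tau$-valued form $\beta$ is bounded on $\Phi(\bar\tau)$ by $C\|\beta\|_{C^0(N)}$. Every minor of the Jacobian of $G$ is bounded by the volume element of the graph of $G$. As $r$ varies, these graphs form a bounded definable family, so by (O2) their volumes are uniformly bounded. The same argument bounds $c$ and $W(c')$. Thus

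$$\|\gamma_0\|_{L^1(N)}\le C\|\beta\|_{C^0(N)},\tag{4}$$

with $C$ independent of $r$.

**Step 3: smoothing.** Let $x$ be near $N'$. For $y\in B(x,r/2)$ we have $L(y,r)\subseteq L(x,r/2)$. So on that ball, $\beta$ and $\gamma_0$ are ordinary forms with values in the vector space $L(x,r/2)$. Take a smooth function $\chi$ of integral one supported in the unit ball, put $\varepsilon=r/4$, and define in this vector space

$$\gamma(x)=\int\chi(z)\gamma_0(x+\varepsilon z)\,dz-\int\chi(z)\int_0^1\iota_{\varepsilon z}\beta(x+t\varepsilon z)\,dt\,dz .$$

Values at different points are identified by parallel transport along straight segments. So these local definitions agree and give a smooth section of $\Omega^{l-1}\otimes_{\mathbb R}\mathcal K^{r/2}$.

The differential of the first term is the mollification of $\beta$. By Cartan's formula, the differential of the remaining term is $\beta$ minus that mollification. Hence $D\gamma=\beta$. The estimate follows from (4), using a parallel frame as in Lemma 5. ∎

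### 3.4 The Poincaré lemma

**Theorem 7.** *For a tame connection, $0\to\mathcal K\to\mathcal A\to\Omega^1\otimes\mathcal A\to\cdots\to\Omega^n\otimes\mathcal A\to0$ is exact.*

*Proof.* Let $\alpha\in\Omega^l\otimes\mathcal A$ be closed near $p$, with $l\ge1$. Choose $\theta$ so that $\alpha$ is defined near $N=N_\theta$. Put $N'=N_{\theta/2}$, $N''=N_{\theta/4}$ and $r_j=2^{-j}$. All estimates below hold in every $C^q$ norm, for $j\ge j_0$ with $j_0$ large.

By Lemma 5, $D\alpha_{r_j}=D(\alpha_{r_j}-\alpha)$ is $O(r_j^\infty)$ on $N$. Lemma 6 gives it a primitive $\beta_j$ near $N'$ that is also $O(r_j^\infty)$. The forms $\alpha'_j=\alpha_{r_j}-\beta_j$ are closed, have coefficients in $\mathcal K^{r_j/2}$, and differ from $\alpha$ by $O(r_j^\infty)$ on $N'$.

Apply Lemma 6 again, now on $N'$. It gives $\alpha'_{j+1}-\alpha'_j=D\gamma_j$ near $N''$, with $\gamma_j=O(r_j^\infty)$. The series $\gamma=\sum_{j\ge j_0}\gamma_j$ converges in $C^\infty$ on $\operatorname{int}N''$. Its sum lies in $\Omega^{l-1}\otimes\mathcal A$, since $\mathcal A$ is closed under such limits. We obtain

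$$\alpha=\alpha'_{j_0}+D\gamma .$$

Near $p$, the form $\alpha'_{j_0}$ is an ordinary closed form with values in $\mathcal K_p$. The usual Poincaré lemma gives it a primitive with values in $\mathcal K_p$, which completes the proof. ∎

## 4 The Killing sheaf and its cohomology

We now combine the two preceding sections.

**Theorem 8.** *Let $(M,g)$ be a tame pseudo-Riemannian manifold of any signature. Then the complex (1) is a fine resolution of the Killing sheaf $\mathcal K$. In particular, this holds in each of the following cases:*

*(a) $\mathcal K$ is locally constant;*

*(b) $M$ is analytic, $g$ is smooth, and $\mathcal K$ is $\mathbb R$-constructible in the sense of [KS90, Ch. VIII];*

*(c) every point has a chart in which the components of the smooth metric $g$ are definable in an o-minimal structure.*

*Proof.* Exactness follows from Proposition 2(i) and Theorem 7. The $C_l$ are fine because they are $C^\infty$-modules.

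It remains to check tameness in the three cases. In (a), take $\Sigma$ empty. In (b), take the union of the lower dimensional strata, which is subanalytic and hence locally definable in $\mathbb R_{\mathrm{an}}$. Case (c) follows from the last assertion of Lemma 1. ∎

Case (c) requires no knowledge of the Killing vectors. It includes all analytic metrics. It also includes smooth metrics given by finitely many formulas in $\exp$, $\log$, algebraic functions and restricted analytic functions, such as those built with the usual bump functions.

**Corollary 9.** *Let $g$ be tame. For every paracompactifying family of supports $\mathfrak s$,*

$$H^l(\Gamma_{\mathfrak s}(M,C_\bullet))\cong H^l_{\mathfrak s}(M,\mathcal K).$$

*For compact supports, with $\mathrm{or}_M$ the orientation sheaf,*

$$H^l(\Gamma_c(M,C_\bullet))^*\cong\operatorname{Ext}^{n-l}(\mathcal K,\mathrm{or}_M).$$

*Proof.* Sheaves of $C^\infty$-modules are acyclic for paracompactifying families [Br, II.9], which gives the first isomorphism. The second is Poincaré–Verdier duality [KS90, Ch. III]. ∎

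When $\mathcal K$ is locally constant, the last group is $H^{n-l}(M,\mathcal K^\vee\otimes\mathrm{or}_M)$. In general, the Verdier dual of $\mathcal K$ plays the role that the Killing–Yano sheaf has in [Kh17].

## 5 Application to linearized gravity

### 5.1 Pure gauge perturbations

The equation $B_2[h]=0$ has a direct description in terms of curvature. Let $\dot R^{(i)}[h]$ be the linearization at $g$ of the fully covariant tensor $\nabla^iR$. For a $2$-tensor $A$ and a covariant tensor $t$, put $(A\cdot t)_{a_1\dots a_p}=\sum_jA_{a_j}{}^c\,t_{a_1\dots c\dots a_p}$, with $c$ in the $j$-th place.

**Proposition 10.** *For any smooth metric, $B_2[h]=0$ if and only if there are smooth tensor fields $w^a$ and $A_{ab}$ such that*

$$h_{ab}=A_{ab}+A_{ba},\qquad\dot R^{(i)}[h]=w^c\nabla_c\nabla^iR+A\cdot\nabla^iR\quad(0\le i\le m).\tag{5}$$

*Proof.* By a partition of unity, $B_2[h]=0$ means that $j^kh=p^kK\xi$ for a smooth section $\xi$ of $J^{k+1}C_0$. Identify $1$-jets of vector fields $z$ with pairs $(z^a,\nabla_az_b)$. Naturality of the curvature gives

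$$\dot R^{(i)}[K[z]]=\mathcal L_z\nabla^iR.$$

At a point, the right side depends only on the $1$-jet of $z$, and it has the form appearing in (5). Since $\dot R^{(i)}$ has order $i+2\le k$, the pair $(w,A)=\pi_1\xi$ satisfies (5).

Conversely, assume (5). The pair $(w,A)$ is a $1$-jet $\xi_1$ with $p^0K\xi_1=h$. Suppose that it has been extended to a $q$-jet $\xi_q$ with $p^{q-1}K\xi_q=j^{q-1}h$, where $1\le q\le k$. Choose a smooth lift $\xi$ to a $(q+1)$-jet. Then $e=j^qh-p^qK\xi$ lies in $S^qT^*\otimes C_1$.

If $q=1$, then $e$ is in the image of $\sigma K$ by surjectivity. If $q\ge2$, then (5) and naturality show that the symbol of $\dot R^{(q-2)}$ annihilates $e$. In other words, $e$ is a homogeneous polynomial tensor with zero flat linearized curvature. By the classical Saint-Venant theorem, it is again in the image of $\sigma K$.

Since $\sigma K$ is an injective bundle map, we can correct the top order part of $\xi$ smoothly so that $e=0$. Continuing up to $q=k$ gives $B_2[h]=0$. ∎

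By Theorem 8, **on a tame background $h$ is locally pure gauge if and only if the linear system (5) has a smooth solution $(w,A)$**. No derivatives of the unknowns occur in that system. Such an $h$ is globally pure gauge exactly when its class in $H^1(M,\mathcal K)$ vanishes.

### 5.2 Plane waves

For a smooth function $a$, consider the vacuum metric on $\mathbb R^4$

$$g=2\,du\,dv+a(u)(x^2-y^2)\,du^2+dx^2+dy^2 .\tag{6}$$

It has the five well known global Killing vectors

$$\partial_v,\qquad f\partial_x-f'x\,\partial_v\quad(f''=af),\qquad f\partial_y-f'y\,\partial_v\quad(f''=-af),$$

where $f=f(u)$. They span a constant subsheaf $\mathcal H\subseteq\mathcal K$.

**Lemma 11.** *Suppose that $a$ is analytic and nowhere zero on an open interval $I$, and vanishes to infinite order at a finite endpoint of $I$. Then every local Killing vector $w$ in the region $u\in I$ has $w^u=0$. Moreover, $\mathcal K=\mathcal H$ for $u\in\bar I$.*

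*Proof.* The forms $du$, $du\wedge dx$ and $du\wedge dy$ are parallel. The curvature is a nonzero constant times

$$a(u)\big((du\wedge dx)^{\otimes2}-(du\wedge dy)^{\otimes2}\big).$$

So $\nabla R=\vartheta\otimes R$ with $\vartheta=(a'/a)\,du$. Where $a'\ne0$, we have $\nabla\vartheta=F\,\vartheta\otimes\vartheta$ with $F=-(a/a')'$. Killing vectors therefore preserve $F$.

If $F$ were constant, $a$ would be an exponential or a power of an affine function. Neither vanishes to infinite order at a finite endpoint. By analyticity, $F'\ne0$ on a dense set, so $w^u=0$.

The stabilizer of $R$ in $\mathfrak{so}(1,3)$ is the two dimensional algebra of null rotations fixing $du$. Hence $\dim\mathcal K\le3+2$ for $u\in I$. Lower semicontinuity extends this bound to $\bar I$. ∎

By a *pulse* we mean a profile $\epsilon\exp\big(-1/((u-u_0)(u_1-u))\big)$ on $(u_0,u_1)$, with $\epsilon>0$, extended by zero.

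**Proposition 12.** *(a) For $a=e^{-1/u^2}$, the sheaf $\mathcal K$ is constant. Nevertheless, no differential operator with values in a vector bundle has kernel sheaf $KC_0$.*

*(b) There is a smooth profile $a$ for which no differential operator with values in any sheaf of $C^\infty$-modules has kernel sheaf $KC_0$.*

*(c) If $a$ is a sum of $\nu\ge1$ pulses with disjoint closed supports, then $g$ is tame. The dimensions of $H^0(\Gamma(C_\bullet))$, $H^1(\Gamma(C_\bullet))$ and $H^4(\Gamma_c(C_\bullet))$ are $5$, $5(\nu-1)$ and $5(\nu+2)$. All other groups with unrestricted or compact supports vanish.*

*Proof.* (a) Lemma 11 gives $\mathcal K=\mathcal H$. Let $h=0$ for $u\le0$, and let

$$h=K[\partial_u]=a'(u)(x^2-y^2)\,du^2\quad\text{for }u>0.$$

This tensor is smooth. If $Z$ takes values in a vector bundle and $ZK=0$, then $Z[h]$ vanishes for $u\ne0$, and hence everywhere.

Suppose that $h=K[w]$ near a point with $u=0$. Then $w$ is Killing for $u<0$, and $w-\partial_u$ is Killing for $u>0$. By Lemma 11, $w^u=0$ on one side and $w^u=1$ on the other. This contradicts continuity.

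(b) Let $a$ be a sum of pulses on the intervals $[2^{-2j-1},2^{-2j}]$, $j\ge0$, with amplitudes decreasing fast enough that $a$ is smooth. Choose a smooth $\varphi(u)$ whose derivative is a nonzero, nonnegative bump function in each gap between consecutive pulses, and is zero elsewhere. Put $h=2\varphi'(u)\,du\,dv$.

On each gap the metric is flat and $h=K[\varphi\partial_u]$. Outside the gaps, $h=0$. So $(w,A)=(0,h/2)$ satisfies (5) on a dense set, and hence everywhere. By Propositions 10 and 2(ii), every differential operator annihilating $K$ annihilates $h$.

Suppose that $h=K[w]$ in a coordinate box about a point with $u=0$. The box crosses some gap and both adjacent pulses. On those pulses, $w^u=0$. On the gap, $w-\varphi\partial_u$ is a Killing vector of Minkowski space, so $w^u-\varphi$ is an affine function. Its differential vanishes at the boundary of the gap, so it is constant. Then $\varphi$ has the same value at both ends of the gap, a contradiction.

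(c) By Lemma 11, $\mathcal K$ has rank $5$ on the closed pulses. It has rank $10$ on the $\nu+1$ complementary open slabs $Y$. So $g$ is tame, and there is an exact sequence

$$0\to\mathbb R^5\to\mathcal K\to\bigoplus_Y\mathbb R^5_Y\to0,$$

where the subscript denotes extension by zero.

For the $\nu-1$ slabs of finite width, $H^\bullet(\mathbb R^4,\mathbb R_Y)$ is $\mathbb R$ in degree $1$. For the other two it vanishes. With compact supports, each slab, and $\mathbb R^4$ itself, contributes $\mathbb R$ in degree $4$. The long exact sequences and Corollary 9 give the stated dimensions. ∎

For a locally constant Killing sheaf on a simply connected manifold, $H^1(M,\mathcal K)=0$ [Kh17, Sec. 4.1]. Part (c) shows that this fails for constructible ones. On the contractible spacetime with two pulses there is a five dimensional space of perturbations, modulo global gauge transformations, that are locally pure gauge. They displace one pulse relative to the other.

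*Remark 2.* In [Kh17, Sec. 2.4] and [Kh19, Lem. 14], regularity is phrased as constancy of the dimension of the local solution space. Part (a) shows that, for smooth metrics, this condition alone does not give an equivalence with a flat connection by differential operators. A constant rank hypothesis on the prolonged equations should be understood there. Theorem 8(a) does hold under the dimension condition alone.

## 6 Discussion and generalizations

We have extended the resolution of the Killing sheaf, and the resulting computation of its cohomology, from regular backgrounds to all tame ones. This gives a positive answer to the suggestion at the end of [Kh17] that non-locally constant Killing sheaves can be handled through constructibility.

Both features that distinguish Theorem 8 from the regular theory are needed. By Proposition 12(a), the terms of the resolution cannot in general be vector bundles. By Proposition 12(b), no such resolution exists for all smooth metrics, even among vacuum spacetimes. For an arbitrary metric, Proposition 2(ii) shows that $B_2$ characterizes the local image of $K$ whenever any differential operator does.

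We do not claim that tameness is necessary, or that the order $k$ and the length $n+2$ are minimal. Nor have we extended the homotopy to wave operators that is available in constant curvature [Kh17]. Theorem 7 holds for any tame connection, so it also applies to the stabilizer sheaf of a Yang–Mills background. It would be interesting to find a geometric condition equivalent to the exactness of $\Omega^\bullet\otimes\mathcal A$.

## Appendix A. O-minimal structures and parallel transport

An o-minimal structure on the real field is a collection of *definable* subsets of the spaces $\mathbb R^d$. It contains the semialgebraic sets and is closed under Boolean operations, products and projections. Its definable subsets of $\mathbb R$ are the finite unions of points and intervals. A map is definable if its graph is. Derivatives of definable functions are definable, and continuous definable maps are $C^1$ outside a definable set of lower dimension. The structures $\mathbb R_{\mathrm{an}}$ and $\mathbb R_{\mathrm{an},\exp}$ are o-minimal [DM]. We use the following results.

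**(O1) Triangulation in families** [Dr, Chs. 8–9]. Let $(Y_a)$ be a definable family of compact sets, with finitely many definable families of subsets. The parameter space has a finite definable partition with the following property. Over each part there are a finite complex $X$ and definable homeomorphisms $\Phi_a\colon|X|\to Y_a$, jointly definable and continuous in $a$. Each given subset is the image of a union of open simplices that does not depend on $a$. This combines the triangulation theorem with Hardt triviality.

**(O2) Uniform volume bounds** [LP]. In a definable family of sets of dimension at most $d$ contained in a fixed ball, the $d$-dimensional Hausdorff measures are uniformly bounded. By rescaling, a member of a definable family of curves that lies in a ball of radius $r$ has length at most $Cr$.

**(O3) Stokes' formula** [Hu, §§5–6]. Let $f\colon\Delta^d\to\mathbb R^e$ be continuous and definable. Pullbacks by $f$ of smooth forms defined near its image are integrable, and

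$$\int_{\Delta^d}f^*d\omega=\int_{\partial\Delta^d}f^*\omega.$$

In Lemma 6 we apply this to the map $(t,x)\mapsto(x,G(t,x))$ on a triangulated product of a simplex and a small cube. The form is the wedge product of a test form in $x$ with the given smooth form. This yields Stokes' formula for fibre integrals in distributions.

We also use an elementary estimate for a smooth connection over a closed cube.

**(T) Continuity of transport.** If $c_0,c_1$ are absolutely continuous paths of length at most $\ell$, their parallel transports differ by at most $C(\ell)\sup_t|c_0(t)-c_1(t)|$.

To prove it, differentiate the transport along $c_s=(1-s)c_0+sc_1$ with respect to $s$. The result consists of two endpoint terms linear in $\partial_sc_s$ and an integral of the curvature evaluated on $(\dot c_s,\partial_sc_s)$. Each is composed with transports, which are bounded by Gronwall's inequality. Continuous definable paths are piecewise $C^1$ and of finite length, so (T) applies to them.
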